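\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\hm}{\hat\mu}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Intrinsic Ultracontractivity: a Geometric Characterization and the Threshold of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in every dimension, the geometries on which all elliptic operators of a given local scale are intrinsically ultracontractive. The criterion is a summability condition along quasi-geodesics. No bi-Lipschitz invariant criterion exists for a single operator: a linear change of coordinates can destroy the intrinsic ultracontractivity of a Dirichlet Laplacian. On an arbitrary manifold the property does survive quasi-isometries if the bound $N(t)$ on the intrinsic heat kernel satisfies $\int_0\log^+\log N(t)\,dt<\infty$, and this condition is sharp. For arbitrary domains and non-negative potentials we also estimate the rate in the intrinsic super-Poincar\'e inequality from both sides. This gives necessary and sufficient conditions for intrinsic hypercontractivity and for the usual bounds on $N(t)$.
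\end{abstract}

\noindent AMS subject classification: 58J35, 60J60, 35K08, 47D08.

\noindent Keywords: Intrinsic ultracontractivity, intrinsic super-Poincar\'e inequality, quasi-isometry, quasi-geodesic, Hardy inequality.

\section{Introduction}

Let $M$ be a connected non-compact Riemannian manifold of dimension $d\ge2$. Completeness is not required, so all Euclidean domains are included. Let $\mu=e^Vdx$ with $V\in C^2(M)$, let $U$ be locally bounded, and put
$$L=\Delta+\nabla V-U,\qquad \E(f)=\mu(|\nabla f|^2+Uf^2).$$
We always assume
\begin{equation}\label{co}
\E(f)\ge c\,\mu(|\nabla f|^2+f^2),\qquad f\in C_0^\infty(M).
\end{equation}
If $U\ge0$, this is arranged by adding a constant to $U$. The letters $c,C$ denote positive constants which may change from line to line.

Let $P_t$ be the Dirichlet semigroup of $L$, with kernel $p_t(x,y)$ relative to $\mu$. Following Davies and Simon \cite{DS}, we call $L$ \emph{intrinsically ultracontractive} (IU) if the bottom $\lambda_0$ of the spectrum of $-L$ has a unit eigenfunction $\varphi>0$ and
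$$N(t):=\sup_{x,y}\frac{e^{\lambda_0t}p_t(x,y)}{\varphi(x)\varphi(y)}<\infty,\qquad t>0.$$
The spectrum is then discrete. We call $L$ \emph{intrinsically hypercontractive} if $f\mapsto e^{\lambda_0t}\varphi^{-1}P_t(\varphi f)$ is a contraction from $L^2(\varphi^2\mu)$ to $L^4(\varphi^2\mu)$ for some $t$.

The basic problem is to recognize IU from the geometry. There are many sufficient conditions, among them those of Davies and Simon \cite{DS}, Ba\~nuelos \cite{B}, Bass and Burdzy \cite{BB}, Cipriani \cite{Ci} and Aikawa \cite{Ai}. Ba\~nuelos and Davis \cite{BD} found a characterization for planar domains bounded by graphs. On complete manifolds of infinite volume, Wang \cite{W} obtained curvature conditions which are sharp on model examples. His tool is the intrinsic super-Poincar\'e inequality
\begin{equation}\label{isp}
\mu(f^2)\le s\,\E(f)+\beta(s)\,\mu(\varphi|f|)^2,\qquad s>0,\ f\in C_0^\infty(M).
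\end{equation}
We let $\beta(s)\ge0$ be the best constant in \eqref{isp}. For discrete spectrum the following are known, the asymptotics being at $0$ (see \cite{W00,W02} and \cite[Sections 1 and 3]{W}).
\begin{itemize}
\item[(W1)] If $\int_0^1\log^+\beta(s)\,ds<\infty$, then $L$ is IU.
\item[(W2)] If $\log\beta(s)=O(s^{-\vv})$ with $0<\vv<1$, then $\log N(t)=O(t^{-\vv/(1-\vv)})$. If $\beta$ grows polynomially, so does $N$.
\item[(W3)] $L$ is intrinsically hypercontractive if and only if $\log\beta(s)=O(1/s)$.
\end{itemize}
Conversely, the spectral theorem and the inequality $1\le s\lambda+e^{t/s-t\lambda}$, $\lambda\ge0$, give
\begin{equation}\label{conv}
\log\beta(s)\le\log N(t)+t/s,\qquad s,t>0.
\end{equation}

Our aim is to find conditions which are both necessary and sufficient. To describe the geometry, let $\sigma:M\to(0,1]$ be Lipschitz. Let $\rho$ be the distance with length element $|dx|/\sigma$, and put
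$$\hm=\sigma^{-2}\mu,\qquad Df=\sigma|\nabla f|,\qquad \rho_o=\rho(o,\cdot)$$
for a fixed point $o$. Balls $B(x,\ell)$ are open $\rho$-balls, and $[f]_B$ is the $\hm$-average of $f$ on $B$. We call $\sigma$ a \emph{scale} if $\rho$ is complete and, for all $B=B(x,\ell)$ with $\ell\le1$,
\begin{equation}\label{A}
\hm(2B)\le C\hm(B),\qquad \big[|f-[f]_B|\big]_B\le C\ell\,[Df]_B.
\end{equation}
Let $\LL(\sigma)$ be the class of all operators as above whose metric and measure are comparable to the given ones, whose potential satisfies $|U|\le C\sigma^{-2}$, and which obey the Hardy inequality
\begin{equation}\label{H}
\E(f)\ge c\,\hm(f^2),\qquad f\in C_0^\infty(M).
\end{equation}
The constants may depend on the operator. Standard examples are:
\begin{itemize}
\item $\Delta-1$ on a Cartan--Hadamard manifold whose sectional curvature is comparable to $-{\rm dist}(o,\cdot)^a$ at infinity, with $\sigma=(1+{\rm dist}(o,\cdot))^{-a/2}$. This is \cite[Example 1.1]{W}.
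\item $\Delta-1$ on a Euclidean domain satisfying Hardy's inequality, with $\sigma=\min\{1,{\rm dist}(\cdot,\partial M)\}$. Here $\rho$ is the (truncated) quasi-hyperbolic distance.
\item $\Delta-U$ on $\R^d$, where $U\ge1$ and $\sigma=U^{-1/2}$ is Lipschitz. Here $\rho$ is the Agmon distance.
\end{itemize}

For $0<\vv<1$, an \emph{$\vv$-chain} is a discrete quasi-geodesic $z_0,\dots,z_n$, in the sense that
$$\rho(z_i,z_{i+1})\le1,\qquad \rho(z_i,z_j)\ge\vv|i-j|-1.$$
Define
$$w_\vv(z)=\sup_{y\in M}\sigma(y)^2e^{-\vv\rho(z,y)},\qquad
\tau_\vv(R)=\sup_{\vv\text{-chains}}\ \sum_{i:\,\rho_o(z_i)\ge R}w_\vv(z_i).$$

\begin{thm}\label{T1}
Let $\sigma$ be a scale. Every operator in $\LL(\sigma)$ is IU if and only if
\begin{gather}
\sigma(x)^2\rho_o(x)\to0\quad\text{as }\rho_o(x)\to\infty,\label{S}\\
\lim_{R\to\infty}\tau_\vv(R)=0\quad\text{for every }\vv\in(0,1).\label{Q}
\end{gather}
\end{thm}

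One may ask whether IU for one operator already implies IU for the whole class. Call two operators on $M$ \emph{equivalent} if their metrics, their measures and their forms $\E$ are comparable. The next result needs no scale, curvature bound or boundary regularity.

\begin{thm}\label{T2}
Let $L$ and $\tilde L$ be equivalent, with discrete spectrum. Their rates in \eqref{isp} satisfy $\tilde\beta(Cs)\le C(1+\beta(s))^C$ for all $s>0$. Moreover, $\tilde L$ is IU whenever $L$ is IU with
\begin{equation}\label{lev}
\int_0^1\log^+\log N(t)\,dt<\infty.
\end{equation}
\end{thm}

Example 1.1 below shows that \eqref{lev} cannot be weakened.

We now allow arbitrary boundaries and non-negative potentials. Let $\sigma$ be a scale on $M$, let $\Omega\subset M$ be any connected open set containing $o$, and let $U\ge0$ be locally bounded in $\Omega$. Consider $L$ on $\Omega$, and assume \eqref{H} for $f\in C_0^\infty(\Omega)$. If $M$ is complete with Ricci curvature bounded below and $V=0$, there is no restriction on $\Omega$ or $U$: take $\sigma=1$ and add $1$ to $U$.

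Fix a small $\eta>0$. A ball $B\subset M$ of radius $\ell\le1$ is \emph{absorbing} if
$$\int_B(|\nabla f|^2+Uf^2)\,d\mu\ge\eta\ell^{-2}\int_Bf^2\,d\hm,\qquad f\in C_0^\infty(\Omega).$$
This is a local condition of capacitary type, in the spirit of \cite{MS}. Let $r(x)$ be the infimum of $1$ and the radii of absorbing balls containing $x$. Let $\delta$ be the distance from $o$ within $\Omega$ for the length element $|dx|/(r\sigma)$, and set
\begin{align*}
\lambda(R)&=\inf\{\E(f):f\in C_0^\infty(\{\delta>R\}),\ \mu(f^2)=1\},\\
\Theta(s)&=\log(1/s)+\inf\{R\ge0:\lambda(R)\ge1/s\}.
\end{align*}

\begin{thm}\label{T3}
Let $\eta$ be small enough in terms of the constants in \eqref{A}. The spectrum of $L$ on $\Omega$ is discrete if and only if $\lambda(R)\to\infty$, and in that case
\begin{equation}\label{two}
c\,\Theta(2s)\le\log\beta(s)\le C\,\Theta(cs)\qquad\text{for small }s.
\end{equation}
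Consequently, for discrete spectrum:
\begin{enumerate}
\item[$(1)$] $L$ is intrinsically hypercontractive if and only if $\lambda(R)\ge cR$ for some $c>0$.
\item[$(2)$] For $0<\vv<1$, $\log N(t)=O(t^{-\vv/(1-\vv)})$ if and only if $\lambda(R)\ge cR^{1/\vv}$ for some $c>0$.
\item[$(3)$] $N(t)=O(t^{-C})$ for some $C$ if and only if $\lambda(R)\ge ce^{cR}$ for some $c>0$.
\item[$(4)$] IU holds if $\int^\infty dR/\lambda(R)<\infty$, and only if $\lambda(R)/R\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) Estimate \eqref{two} is a two-sided counterpart of \cite[Theorem 2.1]{W}. Assertions (1) and (2) give necessary and sufficient conditions for the conclusions of \cite[Theorem 1.1]{W}. The sufficient condition in (4) resembles Aikawa's \cite{Ai}, but does not involve the Green function. We do not decide the cases between the two conditions in (4) for arbitrary $\Omega$ and $U$. Theorem \ref{T1} treats that range for the classes $\LL(\sigma)$.

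(b) Gross \cite{G}, building on Aida \cite{Ad}, proved that intrinsic hypercontractivity is preserved by suitable potentials, with dimension-free bounds. Like those works, the proof of Theorem \ref{T2} uses exponential integrability of the logarithm of a ratio of ground states.

(c) The closest predecessors of the estimates in Section 3 are Ancona's comparison of Green functions under a radial integrability condition \cite{An97}, and the exponential bound of Frazier, Nazarov and Verbitsky for quasi-metric kernels \cite{FNV}. Neither hypothesis is needed here.
\end{rem}

We finish with the example, whose proof is in Section 4. It uses two competing routes, a mechanism familiar from the sensitivity of mixing times of finite graphs (Ding and Peres \cite{DP}, Hermon \cite{He}).

\paragraph{Example 1.1.} Let $\Phi:(0,1]\to[1,\infty)$ be decreasing with $\int_0^1\log\Phi(t)\,dt=\infty$.
\begin{enumerate}
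\item[(1)] There are a domain $\Omega\subset\R^2$ and an invertible linear map $T$ such that the Dirichlet Laplacian of $\Omega$ is IU with
\begin{equation}\label{ex}
\log N(t)\le\Phi(t)+Ct^{-2},\qquad 0<t\le1,
\end{equation}
while that of $T\Omega$ is not IU.
\item[(2)] There are two bi-Lipschitz equivalent complete surfaces of infinite area such that the Laplacian of the first satisfies \eqref{ex}, while that of the second is not IU.
\end{enumerate}
Products with cubes or tori give such examples in every dimension $d\ge2$. In view of Theorem \ref{T2}, no condition on $\log\beta(s)$ that is insensitive to constant factors in the function and in its argument can characterize IU.

\section{The rate in the intrinsic super-Poincar\'e inequality}

Call a locally Lipschitz function $h$ \emph{admissible} if $\mu(f^2|\nabla h|^2)\le C\E(f)$ for all test functions $f$. The identity
$$\E(f)-\lambda_0\mu(f^2)=\mu(|\nabla f-f\nabla\log\varphi|^2)=\mu(\varphi^2|\nabla(f/\varphi)|^2)$$
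and \eqref{co} show that $\log\varphi$ is admissible. The first lemma is a form of Agmon's estimate \cite{Ag}.

\begin{lem}\label{Lag}
If the spectrum is discrete and $h$ is admissible, there is $a>0$ such that $\mu(\varphi^21_{\{h>R\}})\le Ce^{-aR}$ for $R\ge0$.
\end{lem}

\begin{proof}
Let $\nu=\varphi^2\mu$ and $F=\exp(a\min\{h^+,n\})$. By the identity above, multiplication by $F$ preserves the form domain. Thus
$$\nu(|\nabla F|^2)\le Ca^2\E(\varphi F)=Ca^2\big(\nu(|\nabla F|^2)+\lambda_0\nu(F^2)\big).$$
For small $a$, independent of $n$, the spectral gap gives ${\rm Var}_\nu F\le\nu(F^2)/8$. If $m$ is a median of $F$, then $\nu((F-m)^2)\le2{\rm Var}_\nu F$, so $\nu(F^2)\le4m^2$. The medians stay bounded as $n\to\infty$. Hence $\nu(e^{2ah^+})<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $\log(\varphi/\tilde\varphi)$ is admissible. By Lemma \ref{Lag},
$$\mu(\varphi|f|)^2\le2e^{2R}\mu(\tilde\varphi|f|)^2+2Ce^{-aR}\mu(f^2),$$
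where we may take $C\ge1$. Insert this in \eqref{isp} with $e^{aR}=4C(1+\beta(s))$ and absorb the last term. This proves the bound on $\tilde\beta$.

The function $N$ is decreasing. Under \eqref{lev}, the numbers
$$t_k=2^{-k}+\inf\{t:\log N(t)\le2^{k/2}\}$$
are summable. By \eqref{conv}, $\log\beta(2^{-k})\le2^{k/2}+2^kt_k$. Hence $\log^+\beta$ is integrable at $0$. So is $\log^+\tilde\beta$, and (W1) applies.
\end{proof}

In the rest of this section we work in the setting of Theorem \ref{T3}. We use the following standard consequences of \eqref{A} in a complete length space (see \cite{HK,SC}). Doubling and the $L^1$ and $L^2$ Poincar\'e inequalities hold for all bounded radii. For $\ell\le1\le k$,
\begin{equation}\label{vol}
\hm(B(x,k\ell))\le e^{Ck}\hm(B(x,\ell)),\qquad \mu(B(x,\ell))\ge c\,\ell^Ce^{-C\rho_o(x)}.
\end{equation}
The maximal function $\MM g(x)=\sup_{\ell\le1}[|g|]_{B(x,\ell)}$ is bounded on $L^2(\hm)$, and Lipschitz functions satisfy
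\begin{equation}\label{tel}
|F(x)-[F]_{B(x,\ell)}|\le C\ell\,\MM(DF)(x).
\end{equation}
If $F$ vanishes on half of the ball, the average may be omitted in \eqref{tel} and in the Poincar\'e inequalities. We write $e(f)=(Df)^2+\sigma^2Uf^2$, so that $\E(f)=\hm(e(f))$.

The next lemma is a Hardy inequality for the capacitary radius. For Euclidean domains without potential, such an inequality was asked for by Maz'ya and proved in \cite{CX}. We give a proof for our setting, adapting Wannebo's weight argument \cite{Wa}.

\begin{lem}\label{Lh}
$\hm(f^2/r^2)\le C\E(f)$ for $f\in C_0^\infty(\Omega)$.
\end{lem}

\begin{proof}
For $j\ge0$ let $A_j$ be the union of the absorbing balls with radius in $(2^{-j-1},2^{-j}]$. Put $n_j=\exp(-K2^j\rho(\cdot,A_j))$, with $n_j=0$ if $A_j$ is empty. We claim that, for a large fixed $K$,
\begin{equation}\label{wp}
4^j\hm(f^2n_j\omega)\le C\hm(e(f)n_j\omega)
\end{equation}
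whenever $\log\omega$ is $2^j$-Lipschitz for $\rho$.

Let $\ell=2^{-j}$. Given $x$, move towards $A_j$ along a shortest path in steps of length $\ell$, obtaining $x=x_0,\dots,x_k$ with $\rho(x_k,A_j)<\ell$. The ball $B(x_k,3\ell)$ contains an absorbing ball of radius greater than $\ell/2$. The Poincar\'e and Cauchy--Schwarz inequalities therefore give
$$[f^2]_{B(x,\ell)}\le C\ell^2\sum_{i=0}^k2^i[e(f)]_{B(x_i,3\ell)}.$$
For $y\in B(x_i,3\ell)$ we have $\rho(x,y)\le(i+3)\ell$ and $(n_j\omega)(x)\le C_Ke^{-(K-1)i}(n_j\omega)(y)$. Multiply by $(n_j\omega)(x)$ and integrate in $x$. By \eqref{vol} the resulting series in $i$ converges for large $K$. This proves \eqref{wp}.

Fix $J$, and put $S_j=\sum_{i\le j}n_i$ and $W=\sum_{j\le J}4^jn_j$. As $0\le n_j\le1$,
$$DS_j\le2K2^j,\qquad (DS_J)^2\le4K^2W.$$
For $0<a\le1/(2K)$ we also have
$$\sum_{j\le J}n_je^{aS_j}\le\frac Ca e^{aS_J},\qquad \sum_{j\le J}4^jn_je^{aS_j}\ge cWe^{aS_J}.$$
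The first inequality follows by telescoping. For the second, let $j_0$ be the largest index with $\sum_{j_0\le i\le J}n_i\ge1$, or $j_0=0$ if there is none. The indices $j\ge j_0$ satisfy $S_J-S_j<1$ and contribute at least half of $W$.

Summing \eqref{wp} with $\omega=e^{aS_j}$ yields $\hm(f^2We^{aS_J})\le Ca^{-1}\hm(e(f)e^{aS_J})$. Replacing $f$ by $fe^{-aS_J/2}$, we get
$$\hm(f^2W)\le Ca^{-1}\E(f)+Ca\,\hm(f^2W).$$
Take $a$ small and let $J\to\infty$. Since $r^{-2}\le1+4\sum_j4^jn_j$, the lemma follows from \eqref{H}.
\end{proof}

The function $r$ is upper semicontinuous and locally bounded away from zero in $\Omega$. Hence $\delta$ is locally Lipschitz with $D\delta\le1/r$ a.e., and $\delta$ is admissible by Lemma \ref{Lh}.

No uniform Harnack inequality is available for $\varphi$, so we estimate its medians. Let $h=\log\varphi$ in $\Omega$ and $h=0$ outside, and let $h_B$ be a $\hm$-median of $h$ on $B$.

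\begin{lem}\label{Lm}
If $x\in\Omega$ and $\ell<r(x)/20$, then
$$h_{B(x,\ell)}\ge-C\big(\delta(x)+\log(1/\ell)\big).$$
\end{lem}

\begin{proof}
a) Let $B$ have radius $b\le1/2$, and suppose that $2B$ is not absorbing. We show that
\begin{equation}\label{med}
|h_{B'}-h_B|\le C\quad\text{for all balls $B'\subset B$ of radius at least $b/10$.}
\end{equation}
Choose $\psi\in C_0^\infty(\Omega)$ with $[\psi^2]_{2B}=1$ and $[e(\psi)]_{2B}\le\eta b^{-2}$. By the Poincar\'e inequality, $|\psi|\ge1/2$ outside a subset of $B$ of relative measure at most $C\eta$. Admissibility of $h$, applied to $\psi$ times a cutoff, gives $[\psi^2(Dh)^2]_B\le C'b^{-2}$.

Each of the functions $\psi\min\{1,(h-h_B)^\pm/K\}$ vanishes on half of $B$. Applying the Poincar\'e inequality to them, we find that $\{|h-h_B|>K\}$ has relative measure at most $C(\eta+C'K^{-2})$ in $B$, where $C$ depends only on \eqref{A}. For small $\eta$ and large $K$ this set has less than half the measure of any $B'$. This proves \eqref{med}.

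b) Choose a curve $\gamma:[0,T]\to\Omega$ from $o$ to $x$, of unit $\rho$-speed, with
$$1\le T\le\int_0^T\frac{dt}{r(\gamma(t))}\le\delta(x)+C.$$
Divide $[0,T]$ into equal intervals of length between $1/40$ and $1/20$. Form a graph whose vertices are these closed intervals and all their dyadic subintervals. Two vertices are adjacent if they meet and their lengths differ by a factor of at most $2$.

This graph has bounded degree. Every cycle in it is a sum of triangles modulo $2$. Indeed, replacing a shortest interval of a closed walk by its parent changes the walk by at most two triangles, and the intervals of the top level form a path.

Let $B_I$ be the ball of radius $|I|$ centred at the image of the right endpoint of $I$. Call $I$ \emph{blocked} if $10B_I$ is absorbing. By \eqref{med}, $|h_{B_I}-h_{B_J}|\le C$ for adjacent unblocked $I,J$. If $I$ is blocked, then $r\le10|I|$ on $\gamma(I)$. So the number of blocked intervals is at most
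$$\int_0^T\sum_{I\ni t,\ 10|I|\ge r(\gamma(t))}|I|^{-1}\,dt\le20(\delta(x)+C).$$

Take $I_1\ni T$ with $\ell/2<|I_1|\le\ell$. Take $I_0\ni0$ of length comparable to a fixed constant, so small that $10|I_0|<r(o)$ and $B_{I_0}$ lies in a fixed compact subset of $\Omega$. These two intervals are unblocked, as are all their descendants containing $0$ or $T$, and all sufficiently short intervals. Thus some path $\pi_1$ of unblocked intervals joins $I_0$ to $I_1$. There is also a path $\pi_0$ through the top level, of length at most $C(T+\log(1/\ell))$.

We now use a parity argument as in Tim\'ar \cite{T}. Write $\pi_0+\pi_1=\Sigma_0+\Sigma_1$ modulo $2$, where $\Sigma_0$ is a sum of distinct triangles having a blocked vertex and $\Sigma_1$ is a sum of triangles having none. The edge set $\pi_0+\Sigma_0=\pi_1+\Sigma_1$ has boundary $I_0+I_1$, avoids the blocked vertices, and has at most $C(\delta(x)+\log(1/\ell))$ edges. It contains a path from $I_0$ to $I_1$. Sum the increments of $h_{B_I}$ along this path, and use \eqref{med} to pass from $B_{I_1}$ to $B(x,\ell)$.
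\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\delta$ is admissible, multiplication by a cutoff function of $\delta$ gives
\begin{equation}\label{tail}
\mu(f^21_{\{\delta>R+2\}})\le C\E(f)/\lambda(R).
\end{equation}
As $\delta\ge\rho_o$, Rellich's theorem in $M$ shows that the spectrum is discrete if $\lambda(R)\to\infty$. The converse holds because the sets $\{\delta>R\}$ decrease to the empty set.

If $\lambda(R)<1/(2s)$, then \eqref{isp} and Lemma \ref{Lag} give $1/2\le C\beta(s)e^{-aR}$. Testing \eqref{isp} with a bump of width $C\sqrt s$ at $o$ gives $\beta(s)\ge cs^{-d/2}$. This proves the lower bound in \eqref{two}.

For the upper bound let $\mu(f^2)=1$, $\ell=\sqrt s$ and $g=Df+|f|Dh+|f|/r$. Then $\hm(g^2)\le C\E(f)$. With a large constant $K$, put $A=\{|f|>K\ell\MM g\}$. The maximal inequality gives $\mu(f^21_{A^c})\le Cs\E(f)$.

For almost every $x\in A$ we have $r(x)>K\ell$. Let $B=B(x,\ell)$. Applying \eqref{tel} to $|f|$ gives $|f(x)|\le2[|f|]_B\le C\mu(B)^{-1/2}$. Applying it to $|f|\min\{1,(h_B-h)^+\}$, which vanishes on half of $B$, gives $h(x)>h_B-1$. By \eqref{vol} and Lemma \ref{Lm},
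$$|f|\le\varphi\exp\big[C(\delta+\log(1/s))\big]\quad\text{a.e.\ on }A.$$
If $\lambda(R)\ge1/s$, we conclude from \eqref{tail} that
$$1\le Cs\E(f)+e^{C(R+\log(1/s))}\mu(\varphi|f|).$$
Using $u\le(1+u^2)/2$ on the last term proves the upper bound. Assertions (1)--(4) follow from \eqref{two}, \eqref{conv} and (W1)--(W3).
\end{proof}

\section{Proof of Theorem \ref{T1}}

For $L\in\LL(\sigma)$ write $H=-L$ and $G=H^{-1}$, and let $G_B$ be the Dirichlet Green operator of $B$. The \emph{structure constants} are the Lipschitz constant of $\sigma$ and the constants in \eqref{A} and in the definition of $\LL(\sigma)$. Let $c_1>0$ be such that $H\ge2c_1\sigma^{-2}$.

By \eqref{A}, Moser's mean value, weak Harnack and Harnack inequalities hold on balls of bounded radius, also after adding a potential bounded by $C\sigma^{-2}$ (see \cite{SC}). In particular, if $u>0$ and $|Hu|\le C\sigma^{-2}u$ on $M$, then
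\begin{equation}\label{har}
u(y)\le Ce^{C\rho(x,y)}u(x).
\end{equation}
Put $b_x=\sigma^{-2}1_{B(x,1/2)}$. Testing the variational formula for $G_{B(x,1)}$ with a bump shows that $G_{B(x,1)}b_x$ has average at least $c$ on $B(x,1/2)$. By the weak Harnack inequality,
\begin{equation}\label{loc}
Gb_x\ge G_{B(x,1)}b_x\ge c\quad\text{on }B(x,1/2).
\end{equation}
Hence $Gb_x$ satisfies \eqref{har} on all of $M$.

The main point is that a conditioned diffusion spends a fixed proportion of its weighted time near a quasi-geodesic.

\begin{lem}\label{Lk}
Let $v=Gb_o$. There are $\vv\in(0,1)$ and $C$, depending only on the structure constants, such that
$$G(1_{\{\rho_o\ge2R\}}v)\le C\big(\tau_\vv(R)+Re^{-\vv R}\big)v,\qquad R\ge1.$$
\end{lem}

\begin{proof}
Consider the diffusion with sub-Markov semigroup $f\mapsto P_t(vf)/v$. Its expected occupation time of a set $A$ is $G(1_Av)/v$. Let $Z_0$ be its starting point, and let $Z_{n+1}$ be its next exit point from $B(Z_n,1)$. Let $n_*\le\infty$ be the last index reached before killing.

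a) Since $H-c_1\sigma^{-2}\ge0$, there is a positive solution of $Hu=c_1\sigma^{-2}u$ on $M$, by the Allegretto--Piepenbrink theorem. Put $F=u/v$. Dynkin's formula gives
$$\mathbb E_z[F(Z_1);n_*\ge1]+c_1\frac{G_{B(z,1)}(\sigma^{-2}u)(z)}{v(z)}\le F(z).$$
With \eqref{har} and \eqref{loc}, this implies
\begin{equation}\label{step}
G_{B(z,1)}(\sigma^{-2})(z)\le C,\qquad \mathbb E_z[F(Z_1);n_*\ge1]\le\theta F(z)
\end{equation}
for some $\theta<1$. Iterate the second inequality and use $F(y)\ge ce^{-C\rho(z,y)}F(z)$. For small $\vv$ we obtain
\begin{equation}\label{speed}
\mathbb P_z\big(n_*\ge n,\ \rho(z,Z_n)\le\vv n\big)\le C\theta^ne^{C\vv n}\le Ce^{-2\vv n}.
\end{equation}

b) Put $\omega(z)=\sup_{\rho_o(y)\ge2R}\sigma(y)^2e^{-\vv\rho(z,y)}$. Then $\log\omega$ is $\vv$-Lipschitz. An $\vv$-chain has at most $CR$ points in $B(o,R)$, so the sum of $\omega$ along it is at most $\tau_\vv(R)+CRe^{-\vv R}$. By \eqref{har} and \eqref{step}, the expected time in $\{\rho_o\ge2R\}$ during a step from $z$ is at most $C\omega(z)$. It therefore suffices to bound, uniformly in $m_0$, the finite quantity
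$$S=\mathbb E\sum_{k\le m}\omega(Z_k),\qquad m=\min\{n_*,m_0\}.$$

Call $k$ \emph{bad} if there are $i\le k\le j\le m$ with $j-i\ge n_0$ and $\rho(Z_i,Z_j)\le\vv(j-i)$, and \emph{good} otherwise. By the Markov property and \eqref{speed},
$$\mathbb E\sum_{k\text{ bad}}\omega(Z_k)\le CS\sum_{n\ge n_0}(n+1)e^{\vv n}e^{-2\vv n}\le S/2$$
for a suitable constant $n_0\ge2$.

c) Fix a trajectory. Join any two points of $M$ at distance at most $1$ by an ordinary edge of cost $1$. In addition, join $Z_i$ to $Z_{i+1}$, for $i<m$, by a marked edge of cost $\vv$. Let $\gamma=(z_0,\dots,z_n)$ be a cheapest path from $Z_0$ to $Z_m$. It exists because the possible costs form a discrete set. The part from $z_i$ to $z_j$ costs at least $\vv|i-j|$ and at most $\rho(z_i,z_j)+1$. So $\gamma$ is an $\vv$-chain.

List the index $0$, then the two indices of each marked edge of $\gamma$ in the order traversed, and finally $m$. Consecutive entries $i,j$ either differ by one, or are joined in $\gamma$ by ordinary edges only. In the latter case minimality gives $\rho(Z_i,Z_j)\le\vv|i-j|$. Every $k\le m$ lies between two consecutive entries, and if $k$ is good these differ by less than $n_0$. Each vertex of $\gamma$ accounts for at most two entries. Therefore
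$$\sum_{k\text{ good}}\omega(Z_k)\le2(2n_0+1)e^{\vv n_0}\sum_i\omega(z_i).$$
Together with b), this proves the lemma.
\end{proof}

\begin{lem}\label{Le}
Let $L\in\LL(\sigma)$ and suppose $\sigma\to0$ at infinity. Then $H$ has discrete spectrum $(\lambda_n)$, with orthonormal eigenfunctions $\psi_n$. If $\lambda\ge2$, $R\ge1$ and $\lambda\sigma^2\le c_1$ on $\{\rho_o\ge2R\}$, then
$$\sum_{\lambda_n\le\lambda}\psi_n^2\le\varphi^2\exp\Big[C\big(R+\log\lambda+\lambda\tau_\vv(R)+\lambda Re^{-\vv R}\big)\Big].$$
Here $\vv$ depends only on the structure constants, and $C$ is independent of $\lambda$ and $R$.
\end{lem}

\begin{proof}
Cover $B(o,2R)$, with bounded overlap, by at most $\lambda^Ce^{CR}$ balls of radius $c\lambda^{-1/2}$. If $f\ne0$ has zero average on each of them, the Poincar\'e and Hardy inequalities give $\lambda\mu(f^2)<\E(f)$. By the min-max principle, the spectrum is discrete and has at most $\lambda^Ce^{CR}$ eigenvalues not exceeding $\lambda$. So it suffices to bound one unit eigenfunction $\psi$ with such an eigenvalue.

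The operators $H_s=H-s1_{\{\rho_o\ge2R\}}$, $0\le s\le\lambda$, have uniform structure constants. For $v_s=H_s^{-1}b_o$, the resolvent identity gives $\partial_sv_s=H_s^{-1}(1_{\{\rho_o\ge2R\}}v_s)$. Apply Lemma \ref{Lk} to each $H_s$ and integrate. Since $v_0\le CG\varphi=C\varphi/\lambda_0$, we obtain
$$v_\lambda\le C\varphi\exp\big[C\lambda(\tau_\vv(R)+Re^{-\vv R})\big].$$

On $B(o,2R)$, the mean value inequality at radius $\lambda^{-1/2}$ and \eqref{vol} give $|\psi|\le\lambda^Ce^{CR}$, while $v_\lambda\ge v_0\ge e^{-CR}$. Thus $|\psi|\le Av_\lambda$ there, with $A=\lambda^Ce^{CR}$. By Kato's inequality, $H_\lambda|\psi|\le\lambda|\psi|1_{B(o,2R)}$. Hence $(|\psi|-Av_\lambda)^+$ has non-positive energy for $H_\lambda$, and so vanishes. This gives $|\psi|\le Av_\lambda$ on $M$.
\end{proof}

For necessity we use the fact, due to Murata \cite{Mu}, that IU makes the constant function a small perturbation. The short proof below needs no scale. We write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\mu)$.

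\begin{lem}\label{Ls}
Let $L$ be IU and let the measurable sets $A_k$ decrease to the empty set. There are $\kappa_k\to0$ such that $\la Gf,1_{A_k}Gg\ra\le\kappa_k\la f,Gg\ra$ for all non-negative $f,g\in L^2(\mu)$.
\end{lem}

\begin{proof}
Let $v=Gg$, so that $P_tv\le v$. Splitting the integral $G=\int_0^\infty P_s\,ds$ at $t$ gives
\begin{equation}\label{split}
G(1_{A_k}v)\le tv+C_t\,\varphi\,\mu(1_{A_k}\varphi v).
\end{equation}
The case $v=\varphi$ shows that $G(1_{A_k}\varphi)\le\kappa_k'\varphi$ with $\kappa_k'\to0$. Hence, in general,
$$\mu(1_{A_k}\varphi v)=\la G(1_{A_k}\varphi),g\ra\le\kappa_k'\lambda_0\mu(\varphi v).$$
By IU and the spectral gap, $p_T(x,y)\ge c\varphi(x)\varphi(y)$ for some $T$. Thus $v\ge P_Tv\ge c\varphi\,\mu(\varphi v)$, and \eqref{split} becomes $G(1_{A_k}v)\le(t+C_t\kappa_k')v$. Minimize over $t$ and integrate against $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
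Assume \eqref{S} and \eqref{Q}. For any $a>0$, Lemma \ref{Le} applies with $R=a\lambda$ once $\lambda$ is large. It gives $\sum_{\lambda_n\le\lambda}\psi_n^2\le e^{o(\lambda)}\varphi^2$, and the eigenfunction expansion shows that $N(t)<\infty$ for all $t$.

Conversely, suppose that every operator in $\LL(\sigma)$ is IU. Let $H_0=-\Delta-\nabla V+\sigma^{-2}$ and $G_0=H_0^{-1}$. For this operator $\rho_o$ is admissible. Test \eqref{isp} with a bump on $B(x,1)$ and $s=c\sigma(x)^2$. Lemma \ref{Lag} and \eqref{conv} give
$$a\rho_o(x)\le C+\log N(t)+Ct/\sigma(x)^2,\qquad t>0.$$
This implies \eqref{S}. Suppose now that \eqref{Q} fails for some $\vv$. We shall construct an operator which violates Lemma \ref{Ls}. Constants may depend on $\vv$.

a) \emph{Sparse trees.} For arbitrarily large $R$ there is an $\vv$-chain $\gamma=(z_0,\dots,z_n)$ in $\{\rho_o\ge R\}$ with $\sum_iw_\vv(z_i)\ge c$. Indeed, the part of a chain between its first and last visits to $B(o,R)$ lies in $B(o,CR)$, so we may delete it and keep one of the two remaining parts. By \eqref{S}, $n\ge1$ for large $R$.

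Let $a_j$ be the supremum of $\sigma(y)^2e^{-\vv\rho(y,z_j)/2}$ over those $y$ for which $z_j$ is a nearest point of $\gamma$. For such $y$,
\begin{equation}\label{near}
\rho(z_i,y)\ge\max\{\rho(z_j,y),\ \rho(z_i,z_j)/2\}.
\end{equation}
Hence $w_\vv(z_i)\le\sum_ja_je^{-\vv\rho(z_i,z_j)/4}$, and $\sum_ja_j\ge c$. Choose $y_j$ attaining at least $a_j/2$, and put $l_j=1+\rho(y_j,z_j)$. A chain has $O(k)$ points in $B(o,k)$, so the indices with $l_j>\rho_o(z_j)/2$ contribute $o(1)$ to $\sum_ja_j$ as $R\to\infty$. Discard them.

Let $b=8/\vv$. Select each remaining $j$ independently with probability $1/(8b^2l_j^2)$. Retain a selected $j$ unless another selected $i$ has $l_i\ge l_j$ and $|i-j|\le bl_i$. The probability that such an $i$ exists is at most $\sum_{i\ne j}1/(8|i-j|^2)<1/2$. Taking expectations, we find a set $I$ of retained indices with $\sum_{j\in I}a_jl_j^2\ge c$. Thus
\begin{equation}\label{tips}
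|i-j|>b\max\{l_i,l_j\}\quad(i\ne j\text{ in }I),\qquad \sum_{j\in I}\sigma(y_j)^2e^{-\vv l_j/4}\ge c.
\end{equation}

Form an abstract tree with spine $z_0,\dots,z_n$. At each $z_j$, $j\in I$, attach a branch which follows a shortest path to $y_j$ in unit steps, the last step possibly shorter. Write $|p-q|$ for the tree distance. Inequality \eqref{near} holds at all points of the branch at $z_j$. Together with \eqref{tips} it gives
\begin{equation}\label{emb}
c|p-q|-C\le\rho(p,q)\le|p-q|.
\end{equation}
Each branch is shorter than the distance from its root to any other root, so a tree ball of radius $k\ge1$ has at most $Ck$ vertices. The tree lies in $\{\rho_o\ge R/2\}$.

Choose such trees $T_1,T_2,\dots$ with
$$R_m:=\min_{T_m}\rho_o\ge4\Big(\max_{T_{m-1}}\rho_o+\sum_{i<m}\#T_i\Big).$$
Vertices $p,q$ of different trees satisfy $\rho(p,q)\ge(\rho_o(p)+\rho_o(q))/2$. It follows that every $\rho$-ball of radius $k\ge1$ contains at most $Ck$ vertices of $T=\bigcup_mT_m$.

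b) \emph{An operator which is almost critical along $T$.} For $p\in T$ put
$$e_p=\hm(B(p,1/2))^{-1/2}b_p,\qquad u_p=G_0e_p.$$
Testing $H_0u_p=e_p$ against $u_p$ times a truncated exponential weight gives Agmon's bound
\begin{equation}\label{agm}
\hm(e^{\rho(p,\cdot)}u_p^2)\le C.
\end{equation}
Let $u=\sum_pu_p$. By \eqref{agm},
$$\int_{B(p,k)}u_qu_{q'}\,d\hm\le C\exp\big[-c\rho(q,q')-c(\rho(p,q)-k)^+\big].$$
Summing over $q,q'$ gives
\begin{equation}\label{lin}
\int_{B(p,k)}u^2\,d\hm\le Ck,\qquad k\ge1.
\end{equation}
By \eqref{loc}, $0\le H_0u=\sum_pe_p\le C\sigma^{-2}u$. Thus $u$ satisfies \eqref{har}, and $u^2$ is comparable to $1/\hm(B(p,2))$ on $B(p,2)$ for each $p\in T$.

For a small $\kappa>0$ define
$$W_p=(1-\kappa)e_p/u,\qquad W=\sum_pW_p,\qquad H=H_0-W,\qquad G=H^{-1}.$$
Since $H_0\ge(H_0u)/u$ as forms, $H\ge\kappa H_0$. So $-H\in\LL(\sigma)$, and its Harnack constants do not depend on $\kappa$.

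Fix $m$, and let $x,y$ be the ends of the spine of $T_m$. Put $F_x=Ge_x/u$ and $F_y=Ge_y/u$. Since $G\ge G_0$, both satisfy \eqref{har} uniformly in $\kappa$, and $F_x(x),F_y(y)\ge c$. Each of them satisfies
$$-{\rm div}_\mu(u^2\nabla F)+\kappa u(H_0u)F\ge0.$$
Test with $\chi^2/F$, where $\chi$ equals $1$ on $B(p,k+2)$, vanishes outside $B(p,2k+2)$ and has $D\chi\le1/k$. By \eqref{lin},
$$\int_{B(p,k+2)}u^2(D\log F)^2\,d\hm\le4\hm(u^2(D\chi)^2)+C\kappa\,\hm(u^2\chi^2)\le C(k^{-1}+\kappa k).$$
The balls of radius $2$ along a tree path have bounded overlap. Applying the Poincar\'e inequality on them, and then the Cauchy--Schwarz and Harnack inequalities, we get
\begin{equation}\label{slow}
|\log F(p)-\log F(q)|\le C\big(1+\sqrt\kappa\,|p-q|\big),\qquad p,q\in T_m,
\end{equation}
with $C$ independent of $\kappa$ and $m$.

c) \emph{Passage through the spine.} We claim that, for small $\kappa$ and every vertex $p$ of the spine,
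\begin{equation}\label{cut}
\la e_x,Ge_y\ra\le C_\kappa F_x(p)F_y(p).
\end{equation}
Remove a spine edge at $p$. This splits $T_m$ into $T^-\ni x$ and $T^+\ni y$. The expansion $G=\sum_kG_0(WG_0)^k$ writes $\la e_x,Ge_y\ra$ as a sum of non-negative terms indexed by sequences of vertices from $x$ to $y$. Each sequence contains some $q\in T^-$ followed by some $q'\in T^+$, with only vertices of other trees between them.

Let $W'=\sum_{z\in T\setminus T_m}W_z$. The sum over all initial parts ending at $q$ is
$$1_{\{q=x\}}e_x+W_qGe_x\le CF_x(q)e_q,$$
and the final parts are treated in the same way. Therefore
$$\la e_x,Ge_y\ra\le C\sum_{q\in T^-,\,q'\in T^+}F_x(q)F_y(q')\Big(\la e_q,u_{q'}\ra+\la u_q,(W'+W'GW')u_{q'}\ra\Big).$$
The support of $W'$ is at distance at least $\rho_o(q)/2-1$ from $q$, and likewise for $q'$. Also $W'\le C\sigma^{-2}$ and $H\ge\kappa\sigma^{-2}$. By \eqref{agm} and \eqref{emb}, the bracket is at most
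$$Ce^{-c\rho(q,q')}+C\kappa^{-1}e^{-c(\rho_o(q)+\rho_o(q'))}\le C\kappa^{-1}e^{-c(|q-p|+|p-q'|)},$$
with $c$ independent of $\kappa$. For small $\kappa$, \eqref{slow} and the linear growth of $T_m$ now give \eqref{cut}.

d) The balls $B(y_j,1/2)$, $j\in I$, are disjoint. Take $\kappa$ so small that, in addition, the constant in \eqref{slow} satisfies $2C\sqrt\kappa\le\vv/4$. Then \eqref{slow}, \eqref{cut} and \eqref{tips} give
\begin{align*}
\la Ge_x,1_{\{\rho_o\ge R_m-1\}}Ge_y\ra&\ge c\sum_{j\in I}\sigma(y_j)^2F_x(y_j)F_y(y_j)\\
&\ge c\sum_{j\in I}\sigma(y_j)^2e^{-\vv l_j/4}F_x(z_j)F_y(z_j)\ge c_\kappa\la e_x,Ge_y\ra.
\end{align*}
The constant $c_\kappa$ is independent of $m$, and $R_m\to\infty$. This contradicts Lemma \ref{Ls}.
\end{proof}

\section{Proof of Example 1.1}

a) \emph{The domains.} Let $t_j=\sup\{t\le1:\Phi(t)\ge4^j\}$. Then $t_j\downarrow0$ and $\sum_jt_j=\infty$. Choose $1\ge\theta_j\downarrow0$ with $\sum_j\theta_jt_j=\infty$, and put
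$$s_j=\max\{\theta_jt_j,2^{-j/2}\},\qquad \alpha_j=(2^{-j}s_j)^{1/2},\qquad h_j=2^j\alpha_j.$$
Thus $2^{-3j/4}\le\alpha_j\le2^{-j/2}$. For each fixed $c>0$,
\begin{equation}\label{sj}
s_j\ge ct\quad\Longrightarrow\quad 2^j\le Ct^{-2}+\Phi(t)^{1/2},\qquad 0<t\le1.
\end{equation}
Indeed, for large $j$ the inequality $\theta_jt_j\ge ct$ forces $t_j>t$.

Take the horn $\{x>j_0-1,\ -2^{-x}<y<0\}$ and attach to it the arches
$$A_j=\big((j,j+\tfrac12)\times[0,h_j)\big)\setminus\big([j+\alpha_j,j+\tfrac12-\alpha_j]\times[0,h_j-\alpha_j]\big),\qquad j\ge j_0.$$
Each arch has two vertical legs, which open into the horn at two mouths on $y=0$. Let $\Omega_a$ be the image of this domain under $(x,y)\mapsto(x,ay)$. We first choose a large absolute constant $\Lambda$, and then a large $j_0$. We shall show that $\Omega_\Lambda$ satisfies \eqref{ex}, while its linear image $\Omega_{1/\Lambda}$ is not IU.

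For $a=\Lambda^{\pm1}$, let $\sigma$ be the distance to $\partial\Omega_a$. Every component of the complement has diameter at least $1/4$, and $\sigma<1/100$ if $j_0$ is large. So the complement satisfies the capacity density condition with an absolute constant. By Ancona's theorem \cite{An86}, this implies \eqref{H} with an absolute constant. Hence \emph{the number $\vv$ in Lemma \ref{Le} does not depend on $\Lambda$}.

Up to absolute factors, the centre line of the horn between the legs of $A_j$ has $\rho$-length $2^j/a$, and that of each leg has $\rho$-length $a2^j$. The top of the arch and the passages between the centre lines have length $o(2^j)$.

On $\Omega_\Lambda$ choose a smooth function $q\ge c$ such that $\sigma'=q\sigma\le1$ is comparable to $\sigma+(1+\rho_o)^{-1}$ and $\log\sigma'$ is $\rho$-Lipschitz, with absolute constants. The metric $q^2(dx^2+dy^2)$ is complete because $\int^\infty dR/R=\infty$. It has infinite area because $\sum_js_j=\infty$. With the scale $\sigma'$, it has the same $\rho$, $\hm$ and Dirichlet integral as the Euclidean metric with the scale $\sigma$. This is the first surface in (2). The second carries the metric $q^2(dx^2+\Lambda^{-4}dy^2)$.

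\medskip
b) \emph{Quasi-geodesics in $\Omega_\Lambda$ avoid the arches.} Interpolate an $\vv$-chain by shortest paths. Every subarc of the resulting curve has $\rho$-length at most $C$ times one plus the distance between its ends, with $C$ absolute.

Let $S$ be the square in a leg between heights $\alpha_j$ and $2\alpha_j$. An arc crossing $S$ passes within bounded $\rho$-distance of its centre. We recall the argument of Gehring and Osgood \cite{GO}. In $S$,
$$\rho(z,z')\le C\log\big(2+|z-z'|/\min\{\sigma(z),\sigma(z')\}\big).$$
Follow the arc from either end towards the maximum of $\sigma$ on it, and cut it each time $\sigma$ first doubles. A piece starting at $\sigma=b$, of Euclidean length $\ell$, satisfies $\ell/(2b)\le C\log(2+\ell/b)$. So $\ell\le Cb$. Summing gives $\alpha_j\le C\max\sigma$, as required.

Suppose that neither end of the chain lies in $A_j$. An excursion into $A_j$ which rises above height $2\alpha_j$ crosses such a square on entering and on leaving. If these squares were in different legs, we would obtain a subarc of length at least $c\Lambda2^j$ whose ends are at distance at most $C2^j/\Lambda+o(2^j)$. This is impossible for large $\Lambda$ and $j_0$. So the squares coincide, and the part of the excursion above that height stays within bounded distance of the centre of the square.

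\medskip
c) \emph{Proof of \eqref{ex}.} In this step constants may depend on $\Lambda$ and $j_0$. Let $K_j=\{z\in A_j:\sigma(z)\ge2^{-j}\}$. On $K_j$ we have $c2^j\le\rho_o\le C2^j$ and $\sigma^2\le Cs_j2^{-j}$. Every point with $|x-j|\le1$ satisfies $\rho_o\le C(2^j+\log(1/\sigma))$. Hence $\sigma\le C/(1+\rho_o)$ outside $\bigcup_jK_j$. For either scale $\sigma$ or $\sigma'$, it follows that
$$w_\vv(z)\le C(1+\rho_o(z))^{-2}+C\sum_js_j2^{-j}e^{-\vv\rho(z,K_j)}.$$

For an $\vv$-chain put $Y_j=\sum_ie^{-\vv\rho(z_i,K_j)}$. At most $C(2^j+k)$ of its points lie within distance $k$ of $K_j$. Thus $Y_j\le C2^j$, and the points at distance greater than $j/\vv$ from $K_j$ contribute at most $C$.

Suppose that neither end of the chain lies in $A_j$. Then the remaining points lie within distance $Cj$ of the centres of the two squares. To see this, note that points within distance $j/\vv$ of $K_j$ have $\sigma\ge e^{-Cj}$, and that points of $A_j$ below height $2\alpha_j$ with $\sigma\ge e^{-Cj}$ are within $C'j$ of a centre. Points of the chain higher in $A_j$ are covered by b), and a shortest path to $K_j$ from outside $A_j$ crosses a mouth. Consequently $Y_j\le Cj$ for all but at most two values of $j$.

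Set $s(R)=\max\{s_j:2^j\ge cR\}$ with $c$ small, and note that $s(R)\ge c'R^{-1/2}$. The sets $K_j\subset B(o,R/2)$ contribute $O(e^{-cR})$ to $\tau_\vv(R)$. Summing the estimates above, we obtain for large $R$
$$\tau_\vv(R)+Re^{-\vv R}\le Cs(R),\qquad \sup_{\rho_o\ge R}(\sigma^2+\sigma'^2)\le Cs(R)/R.$$
Fix $t\le1$, and apply Lemma \ref{Le} with $R=ct\lambda$ and $c$ small. By \eqref{sj}, its hypothesis holds and its exponent is at most $t\lambda/2$ as soon as $t\lambda\ge C(t^{-2}+\Phi(t)^{1/2})$. Hence, for all $\lambda$,
$$\sum_{\lambda_n\le\lambda}\psi_n^2\le\varphi^2\exp\big[t\lambda/2+C(t^{-2}+\Phi(t)^{1/2})\big].$$
Integration against $te^{-t\lambda}d\lambda$ proves \eqref{ex}, both for $\Omega_\Lambda$ and for the first surface.

\medskip
d) \emph{Failure of IU on $\Omega_{1/\Lambda}$.} Let $f,g\ge0$ be non-zero test functions, with $g$ supported near the closed end of the horn and $f$ supported beyond $A_J$. Put $u=Gf$ and $v=Gg$. Fix a large $j\le J$. Let $p$ be the midpoint of the cross-section of the horn at $x=j+1/4$. Let $z$ be a point on the centre line of the left leg of $A_j$, at distance at least $\alpha_j$ from its ends.

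The cross-sections through $p$ and $z$ together separate the supports of $f$ and $g$. By Green's formula, $\la f,Gg\ra$ is the flux of $u\nabla v-v\nabla u$ through them. The Carleson estimate and the boundary gradient estimate, applied after rescaling each channel to unit width, give
\begin{equation}\label{flux}
\la f,Gg\ra\le C\big(u(p)v(p)+u(z)v(z)\big).
\end{equation}

Let $p^\pm$ be the midpoints of the cross-sections of the horn at $x=j+2\alpha_j$ and $x=j+\frac12-2\alpha_j$. The Carleson estimate and the exponential decay of harmonic measure along a channel give $u(p)\le Ce^{-c\Lambda2^j}\max u(p^\pm)$. Harnack's inequality along the arch gives $u(p^\pm)\le e^{C2^j/\Lambda+o(2^j)}u(z)$. Here $c$ and $C$ are absolute, and the same bounds hold for $v$. For large $\Lambda$ and $j$, \eqref{flux} therefore yields $u(z)v(z)\ge c\la f,Gg\ra$. By Harnack's inequality and integration over the middle half of the leg,
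$$\int_{A_j}uv\,dx\,dy\ge c\Lambda^{-1}\alpha_jh_j\la f,Gg\ra=c\Lambda^{-1}s_j\la f,Gg\ra.$$
Since $\sum_js_j=\infty$ and $J$ is arbitrary, Lemma \ref{Ls} shows that $\Omega_{1/\Lambda}$ is not IU.

The second surface is isometric to $\Omega_{1/\Lambda}$ with a conformal metric whose density is bounded below. It has the same Green kernel, and its area measure dominates a multiple of Lebesgue measure. The same estimate shows that it is not IU. \qed

\end{document}
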